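\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{microtype,lmodern}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\tr}{\mathrm{Tr}\,}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Passage probabilities of SLE$_4$ on doubly connected domains from a single difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A chordal SLE$_4$ in an annulus may pass on either side of the hole or hit it. Hagendorf, Bernard and Bauer computed the three probabilities for Dirichlet, Neumann and SU$(2)$ conditions on the inner boundary. A short proof of all these formulae is given. A Gaussian density is split according to the way in which a driftless Brownian motion leaves an interval. The odd part of this splitting is a first-order difference equation that does not depend on the boundary condition. Its tail sums give the Dirichlet probabilities, while its total sum and first moment give the Neumann and SU$(2)$ probabilities. No martingale observable has to be found, bounded, or followed to the time at which the annulus degenerates.
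\end{abstract}

\section{Introduction}

Schramm-Loewner evolutions (SLE) are conformally invariant random curves in planar domains. For the parameter $\kappa=4$ they describe the level lines of the Gaussian free field \cite{ss}. One of the first quantities computed for them was the probability of passing to the left of a given point \cite{schramm}. For SLE$_4$ from $1$ to $e^{\i x}$ in the unit disc, with the origin as marked point, Schramm's formula reads
\begin{equation*}
  \beta(x)=\frac{x}{2\pi}.
\end{equation*}
This is the probability that a Brownian motion started at $x$ leaves $(0,2\pi)$ through $2\pi$.

When the origin is replaced by a hole of radius $e^{-p}$, the curve may also hit the hole, and its law depends on the boundary condition imposed there. Hagendorf, Bernard and Bauer \cite{hbb} treated Dirichlet conditions, Neumann conditions, and a family indexed by SU$(2)$ that interpolates between the two. They reduced each case to an exit problem for a conditioned Brownian motion, and solved each exit problem with its own pair of martingales. These martingales are found by the method of images or from a Lie symmetry of the heat equation. Each is a ratio that becomes singular at time $p$, so one has to show that it stays bounded and to identify its terminal value. Two critical Dirichlet values require a further argument.

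Izyurov and Kyt\"ol\"a \cite{ik} subsequently coupled the Dirichlet and Neumann processes with the free field, and Aru, Lupu and Sep\'ulveda \cite{als} found Brownian bridges for more general explorations of the field. Byun, Kang and Tak \cite{bkt} constructed large families of martingale observables in the annulus, also for weighted sums of partition functions, and deduced certain hitting and left-passage probabilities. Recently Huang, Liu and Wu \cite{hlw} computed crossing probabilities for several level lines, again by bounding a ratio of partition functions and finding its terminal value. We know of no derivation of the SU$(2)$ formulae other than that of \cite{hbb}.

The aim of this note is to obtain all the passage and hitting probabilities of \cite{hbb} from one identity for Brownian motion without drift,
\begin{equation*}
  G(y)-G(-y)=L(y)-L(y+4\pi)+H(y)-H(-y).
\end{equation*}
Here $G$ is a Gaussian density, and $L$ and $H$ are its parts that correspond to left passage and to hitting. The boundary condition only decides over which points the identity is summed.

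The reduction to a conditioned Brownian motion is due to \cite{hbb}, and is rederived below. The ingredients of the identity are classical. Splitting a transition density according to the side of first exit goes back at least to Darling and Siegert \cite{ds}. Removing one part by taking odd functions is a form of the reflection principle, known in option pricing as put-call symmetry \cite{cl}. The Dirichlet formulae themselves amount to the two-barrier formulae for a Brownian bridge \cite{doob,anderson}, and one could reach the other cases by averaging those series over the end point of the bridge and rearranging the double sums. Our observation is that the identity can be summed directly, so that the Neumann and SU$(2)$ cases need neither the bridge formulae nor repeated reflections.

In section \ref{sec:sle} we define the processes and the three probabilities, and in section \ref{sec:ff} we compute the Dirichlet and Neumann partition functions. Section \ref{sec:pp} contains the proof of the identity and its summation, and section \ref{sec:su2} deals with SU$(2)$. The results, valid for all $p>0$ and $0<x<2\pi$, are \eqref{eqn:resD} for every Dirichlet value, \eqref{eqn:resN} for Neumann conditions, and (\ref{eqn:resSUbeta}--\ref{eqn:nohit}) for every element of SU$(2)$. They agree with \cite{hbb} up to two small corrections, noted where they occur. We take only definitions from that paper. Besides basic stochastic calculus, the proof uses Poisson summation and Jacobi's triple product, both stated in \eqref{eqn:jacobi}.

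\section{SLE$_4$ on the cylinder}
\label{sec:sle}

\subsection{Loewner's equation and the three probabilities}

We work on the cylinder $\mathbb T_p=\{0<\Im z<p\}/2\pi\mathbb Z$, which $z\mapsto e^{\i z}$ maps onto the annulus. The upper boundary $\Im z=p$ corresponds to the hole. Loewner's equation in this geometry is \cite{zhan}
\begin{equation*}
  \frac{\diff g_t(z)}{\diff t}=v(g_t(z)-W_t,p-t),\qquad
  v(z,p)=\cot\frac z2+4\sum_{n\geq1}\frac{\sin nz}{e^{2np}-1},
\end{equation*}
with $g_0(z)=z$. Let $Z(x,p)$ be a smooth positive function on $(0,2\pi)\times(0,\infty)$, and let a prime denote the derivative in the first variable. Chordal SLE$_4$ from $0$ to $x$ with partition function $Z$ is defined by $W_0=0$ and
\begin{equation}
  \diff W_t=2\,\diff B_t-4(\ln Z)'(Y_t,p-t)\,\diff t,\qquad Y_t=g_t(x)-W_t,
  \label{eqn:sle}
\end{equation}
where $B_t$ is a standard Brownian motion. Positive factors in $Z$ that do not depend on $x$ play no role, and we write $\propto$ for equality up to such a factor.

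Let $\tau$ be the first time at which $Y_t$ reaches $0$ or $2\pi$, with $\tau=p$ if this does not happen before time $p$. As in \cite{hbb}, the right-passage, left-passage and hitting probabilities are defined by
\begin{equation}
  \alpha=\mathsf P[\tau<p,\,Y_\tau=0],\quad
  \beta=\mathsf P[\tau<p,\,Y_\tau=2\pi],\quad
  \gamma=\mathsf P[\tau=p].
  \label{eqn:abc}
\end{equation}
They add up to $1$. In the first two events the images of the tip and of the target meet, on one side of the cylinder or on the other. In the third the modulus $p-t$ of the remaining domain shrinks to zero.

\subsection{The relative coordinate}

For $0<x<2\pi$ put
\begin{equation}
  \vartheta(x,p)=\exp\Bigl(-\sum_{n\geq1}\coth(np)\,\frac{\cos nx}{n}\Bigr).
  \label{eqn:theta}
\end{equation}
(In the notation of \cite{hbb}, $\vartheta\propto\theta_1(x/2\pi|\i p/\pi)$.) Since $\coth np=1+2/(e^{2np}-1)$ and $\sum_{n\geq 1}n^{-1}\cos nx=-\ln(2\sin(x/2))$, we have $v=2(\ln\vartheta)'$.

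We shall see that all the partition functions of interest have the form
\begin{equation}
  Z\propto\vartheta^{-1/2}f,\qquad
  f(x,p)=\int k_p(x-y)\,\nu(\diff y),\qquad
  k_p(u)=\frac{e^{-u^2/8p}}{\sqrt{8\pi p}}.
  \label{eqn:form}
\end{equation}
Here $\nu$ is a non-zero positive measure on $\mathbb R$, independent of $x$ and $p$, whose mass on unit intervals is bounded. The function $f$ is then smooth and positive on $\mathbb R\times(0,\infty)$, and solves the heat equation $\partial_pf=2f''$. By \eqref{eqn:sle} the drift of $Y_t$ is $v+4(\ln Z)'$. The factor $\vartheta^{-1/2}$ cancels $v$, and we are left with
\begin{equation}
  \diff Y_t=-2\,\diff B_t+4(\ln f)'(Y_t,p-t)\,\diff t,\qquad Y_0=x.
  \label{eqn:Y}
\end{equation}

\section{Free field partition functions}
\label{sec:ff}

On the lower boundary the field $X$ equals $\lambda=\pi/\sqrt2$ on $(0,x)$ and $-\lambda$ on $(x,2\pi)$. The partition function is defined by $Z\propto e^{-S}$, where $S=\frac1{8\pi}\int|\nabla X|^2$ is the action of the harmonic function with the prescribed boundary conditions. It is regularised by keeping the Fourier modes $|n|\leq N$, discarding terms independent of $x$, and letting $N\to\infty$. The Fourier coefficients $c_n$ of the boundary values satisfy
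\begin{equation*}
  c_0=\frac{x-\pi}{\sqrt2},\qquad |c_n|^2=\frac{1-\cos nx}{n^2}\quad(n\neq0).
\end{equation*}
We shall need Poisson's summation formula and Jacobi's triple product \cite[ch.~XXI]{ww}. For $u\in\mathbb R$, $\ell>0$ and $q=e^{-8\pi^2p/\ell^2}$ they state that
\begin{equation}
  \ell\sum_{n\in\mathbb Z}k_p(u+\ell n)
  =\sum_{n\in\mathbb Z}q^{n^2}e^{2\pi\i nu/\ell}
  =\prod_{m\geq1}(1-q^{2m})\bigl|1+q^{2m-1}e^{2\pi\i u/\ell}\bigr|^2.
  \label{eqn:jacobi}
\end{equation}

\subsection{Dirichlet condition on the upper boundary}

Let $X=\mu$ on the upper boundary. As a function of the height $s$, the zero mode is linear and the mode $n\neq0$ has the profile $\sinh n(p-s)/\sinh np$. By Green's formula they contribute $(c_0-\mu)^2/4p$ and $\frac14|c_n|^2\,n\coth np$ to the action. Before removal of the cutoff we thus have
\begin{equation}
  S=\frac{(x-\pi-\sqrt2\mu)^2}{8p}+\frac12\sum_{n=1}^N\coth(np)\,\frac{1-\cos nx}{n}.
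  \label{eqn:action}
\end{equation}
Comparison with \eqref{eqn:theta} gives \eqref{eqn:form} with
\begin{equation}
  \nu=\delta_{y},\qquad y=\pi+\sqrt2\,\mu.
  \label{eqn:nuD}
\end{equation}

\subsection{Neumann condition on the upper boundary}

Now the zero mode is constant and the other profiles are $\cosh n(p-s)/\cosh np$. The first term of \eqref{eqn:action} disappears and $\coth$ becomes $\tanh$. With $q=e^{-2p}$ we have $\coth np-\tanh np=4\sum_{m\geq1}q^{(2m-1)n}$, and therefore
\begin{equation*}
  \vartheta^{1/2}Z\propto\exp\Bigl(-2\sum_{m,n\geq1}q^{(2m-1)n}\,\frac{\cos nx}{n}\Bigr)
  =\prod_{m\geq1}\bigl|1-q^{2m-1}e^{\i x}\bigr|^2.
\end{equation*}
By \eqref{eqn:jacobi} with $\ell=2\pi$ and $u=x-\pi$, this is \eqref{eqn:form} with
\begin{equation}
  \nu=\frac12\sum_{n\in\mathbb Z}\delta_{\pi+2\pi n}.
  \label{eqn:nuN}
\end{equation}

\section{Passage probabilities}
\label{sec:pp}

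\subsection{A difference equation}
\label{sec:de}

Fix $x$ and $p$. Let $\mathsf Q$ be the law of the process $Y_t=x-2B_t$ without drift, and define $\tau$ as before. Under $\mathsf Q$ the density of $Y_p$ is $G(y)=k_p(x-y)$. By the strong Markov property, the paths that first exit at $0$ and at $2\pi$ contribute to this density the parts
\begin{align*}
  R(y)&=\mathsf E_{\mathsf Q}\bigl[k_{p-\tau}(y);\ \tau<p,\ Y_\tau=0\bigr],\\
  L(y)&=\mathsf E_{\mathsf Q}\bigl[k_{p-\tau}(y-2\pi);\ \tau<p,\ Y_\tau=2\pi\bigr].
\end{align*}
These formulae define $R$ and $L$ at every real $y$. As the Gaussian kernel is even,
\begin{equation}
  R(-y)=R(y),\qquad L(-y)=L(y+4\pi).
  \label{eqn:sym}
\end{equation}
The remainder $H=G-R-L$ satisfies
\begin{equation}
  H(y)=0\qquad\text{for every } y\notin(0,2\pi).
  \label{eqn:supp}
\end{equation}
Indeed, a path that ends outside $[0,2\pi]$ has $\tau<p$, so that $R+L=G$ almost everywhere outside this interval. Given $y\geq2\pi$, choose points decreasing to $y$ at which equality holds. Along this sequence the integrands in $R$ and $L$ increase, and monotone convergence gives equality at $y$. For $y\leq0$ use points increasing to $y$.

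In particular $R$ and $L$ lie between $0$ and $G$ outside $(0,2\pi)$. Hence they have Gaussian decay, which justifies all the summations below, and by \eqref{eqn:sym} they are finite everywhere. Now take the odd part of $G=R+L+H$. By \eqref{eqn:sym} the function $R$ drops out, and we obtain the announced identity:
\begin{equation}
  D(y):=G(y)-G(-y)=L(y)-L(y+4\pi)+H(y)-H(-y).
  \label{eqn:key}
\end{equation}

To connect it with SLE, fix $T<p$. On the rectangle $[0,2\pi]\times[p-T,p]$ the function $f$ is smooth and positive. By It\^o's formula and the heat equation, $f(Y_t,p-t)/f(x,p)$, stopped at $\tau\wedge T$, is a bounded positive $\mathsf Q$-martingale. By Girsanov's theorem, weighting $\mathsf Q$ with it produces the drift in \eqref{eqn:Y}. This drift is Lipschitz on the rectangle, so it determines the law of the stopped process. Thus
\begin{equation*}
  f(x,p)\,\mathsf P[\tau\leq T,\,Y_\tau=2\pi]
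  =\mathsf E_{\mathsf Q}\bigl[f(2\pi,p-\tau);\ \tau\leq T,\ Y_\tau=2\pi\bigr],
\end{equation*}
and likewise for exit at $0$. Let $T$ increase to $p$ and insert the integral \eqref{eqn:form} for $f$. All integrands are non-negative, so monotone convergence and Tonelli's theorem give the first two of the formulae
\begin{equation}
  \alpha=\frac{\int R\,\diff\nu}{\int G\,\diff\nu},\qquad
  \beta=\frac{\int L\,\diff\nu}{\int G\,\diff\nu},\qquad
  \gamma=\frac{\int H\,\diff\nu}{\int G\,\diff\nu}.
  \label{eqn:ratio}
\end{equation}
The third follows from $\alpha+\beta+\gamma=1$. It remains to sum \eqref{eqn:key}.

\subsection{Dirichlet conditions: tail sums}

If $y\geq0$, we sum \eqref{eqn:key} over the points $y+4\pi n$ with $n\geq0$. If $y\leq2\pi$, we sum it over the points $y-4\pi n$ with $n\geq1$. The terms in $L$ telescope. By \eqref{eqn:supp} the only term in $H$ that can survive is $H(y)$ in the first sum. Hence
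\begin{equation}
\begin{aligned}
  L(y)+H(y)&=\sum_{n\geq0}D(y+4\pi n) &&\text{for } y\geq0,\\
  L(y)&=-\sum_{n\geq1}D(y-4\pi n) &&\text{for } y\leq2\pi.
\end{aligned}
\label{eqn:tails}
\end{equation}
After division by $G(y)$ the right-hand sides become
\begin{align*}
  \Sigma_+&=e^{(x-y)^2/8p}\sum_{n\geq0}\Bigl(e^{-(x-y-4\pi n)^2/8p}-e^{-(x+y+4\pi n)^2/8p}\Bigr),\\
  \Sigma_-&=e^{(x-y)^2/8p}\sum_{n\geq1}\Bigl(e^{-(x+y-4\pi n)^2/8p}-e^{-(x-y+4\pi n)^2/8p}\Bigr).
\end{align*}
For the measure \eqref{eqn:nuD} the left-hand sides become $\beta+\gamma$ and $\beta$, by \eqref{eqn:ratio}. Moreover $\gamma=0$ for $y\notin(0,2\pi)$, by \eqref{eqn:supp}. With $y=\pi+\sqrt2\mu$ we have proved
\begin{equation}
  (\alpha,\beta,\gamma)=
  \begin{cases}
    (1-\Sigma_-,\ \Sigma_-,\ 0) & \text{if } \mu\leq-\lambda,\\
    (1-\Sigma_+,\ \Sigma_-,\ \Sigma_+-\Sigma_-) & \text{if } -\lambda<\mu<\lambda,\\
    (1-\Sigma_+,\ \Sigma_+,\ 0) & \text{if } \mu\geq\lambda.
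  \end{cases}
  \label{eqn:resD}
\end{equation}
The difference $\Sigma_+-\Sigma_-$ is the series $\Sigma_+$ extended to all $n\in\mathbb Z$. The critical values $\mu=\pm\lambda$ are included.

\subsection{Periodic measures and Neumann conditions: moments}
\label{sec:periodic}

Let $y\in[0,2\pi]$ and $y_n=y+4\pi n$. We consider the measures
\begin{equation}
  \nu=\sum_{n\in\mathbb Z}\bigl(\omega_+\delta_{y_n}+\omega_-\delta_{-y_n}\bigr),
  \qquad\omega_\pm\geq0,\quad\omega_++\omega_-=1.
  \label{eqn:nuP}
\end{equation}
From now on sums over $n$ run over $\mathbb Z$. Among the points $\pm y_n$ only $y_0$ can lie in $(0,2\pi)$, so that \eqref{eqn:key} reads
\begin{equation*}
  D(y_n)=L(y_n)-L(y_{n+1})+H(y)\,\delta_{n,0}.
\end{equation*}
Summing this with the weights $1$ and $n$ gives
\begin{equation}
  \sum_nD(y_n)=H(y),\qquad \sum_nn\,D(y_n)=\sum_nL(y_n).
  \label{eqn:moments}
\end{equation}
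Clearly $\int H\,\diff\nu=\omega_+H(y)$. Since $L(-y_n)=L(y_{n+1})$, we also have $\int L\,\diff\nu=\sum_nL(y_n)$, whatever the weights $\omega_\pm$. Thus \eqref{eqn:ratio} becomes
\begin{equation}
  \beta=\frac{\sum_nn\,D(y_n)}{\int G\,\diff\nu},\qquad
  \gamma=\frac{\omega_+\sum_nD(y_n)}{\int G\,\diff\nu}.
  \label{eqn:resP}
\end{equation}

The Neumann measure \eqref{eqn:nuN} is the case $y=\pi$, $\omega_\pm=1/2$. We replace $n$ by $-n$ in the terms $G(-y_n)$, write $E_n^\pm=e^{-(x-\pi(4n\pm1))^2/8p}$, and find
\begin{equation}
  \beta=\frac{2\sum_nn\,(E_n^++E_n^-)}{\sum_n(E_n^++E_n^-)},\qquad
  \gamma=\frac{\sum_n(E_n^+-E_n^-)}{\sum_n(E_n^++E_n^-)}.
  \label{eqn:resN}
\end{equation}
The factor $2$ is missing from the explicit Neumann formula in the arXiv version of \cite{hbb}. It is needed for $\beta\to1$ as $x\to2\pi$, and it agrees with the SU$(2)$ formula of that paper.

\section{The compactified free field}
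\label{sec:su2}

\subsection{SU$(2)$ boundary conditions and their partition functions}

At the self-dual radius the boundary conditions are labelled by elements of SU$(2)$. The value $-\lambda$ on the lower boundary and a general condition on the upper boundary correspond to
\begin{equation*}
  g_1=\begin{pmatrix}-\i&0\\0&\i\end{pmatrix},\qquad
  g_2=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},\qquad |a|^2+|b|^2=1.
\end{equation*}
Put $U=g_1^{-1}g_2$, so that $U_{11}=\i a$. Apart from a factor that depends only on $p$, the cylinder amplitude \cite{grw} is
\begin{equation*}
  F(U,p)=\frac1{2\sqrt2}\sum_ne^{-n^2p/2}\,\tr U^n.
\end{equation*}
The SLE$_4$ variant attached to $g_2$ is defined in \cite{hbb} by $Z\propto\vartheta^{-1/2}f$, where $f$ solves $\partial_pf=2f''$ on $\mathbb R\times(0,\infty)$ with
\begin{equation}
  f(0,p)=F(U,p),\qquad
  f'(0,p)=\frac{\diff}{\diff\epsilon}F\bigl(e^{-\i\epsilon\sigma^3/2}U,p\bigr)\Big|_{\epsilon=0}.
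  \label{eqn:cauchy}
\end{equation}
Here $\sigma^3=\mathrm{diag}(1,-1)$. The second condition is the insertion of the current $J^3$, that is, the derivative of the amplitude under $g_1\to e^{\i\epsilon\sigma^3/2}g_1$. There is at most one such $f$, because solutions of the heat equation are analytic in $x$, and the equation and \eqref{eqn:cauchy} fix all $x$-derivatives at $0$.

The solution is
\begin{equation}
  f(x,p)=\frac1{\sqrt2}\sum_ne^{-n^2p/2-\i nx/2}\,(U^n)_{11}.
  \label{eqn:fSU}
\end{equation}
Indeed, each term solves the heat equation. Since $(U^{-n})_{11}=(U^n)_{22}$, averaging the terms $n$ and $-n$ replaces $(U^n)_{11}$ by $\frac12\tr U^n$ in $f(0,p)$, and by $\frac12\tr(\sigma^3U^n)$ in $f'(0,p)$. This gives \eqref{eqn:cauchy}, because the derivative of $\tr(e^{-\i\epsilon\sigma^3/2}U)^n$ at $\epsilon=0$ is $-\frac{\i n}2\tr(\sigma^3U^n)$.

Let $e^{\pm\i\varphi}$, with $\varphi\in[0,\pi]$, be the eigenvalues of $U$. Choose corresponding orthonormal eigenvectors, and let $\omega_\pm$ be the squared moduli of their first components. Then $\omega_\pm\geq0$, $\omega_++\omega_-=1$ and
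\begin{equation*}
  (U^n)_{11}=\omega_+e^{\i n\varphi}+\omega_-e^{-\i n\varphi}.
\end{equation*}
The case $n=1$ shows that
\begin{equation}
  \cos\varphi=-\Im a,\qquad \omega_\pm=\frac{\sin\varphi\pm\Re a}{2\sin\varphi}.
  \label{eqn:omega}
\end{equation}
(If $\sin\varphi=0$ then $U=\pm1$, and any non-negative weights with sum $1$ may be used.) We insert the expression for $(U^n)_{11}$ into \eqref{eqn:fSU} and apply \eqref{eqn:jacobi} with $\ell=4\pi$. It follows that $Z$ has the form \eqref{eqn:form}, where $\nu$ is the measure \eqref{eqn:nuP} with $y=2\varphi$.

\subsection{Passage probabilities}

\paragraph{Left passage and hitting.} The probabilities are therefore given by \eqref{eqn:resP}. Written out, with $\varphi\in[0,\pi]$ and $\omega_\pm$ as in \eqref{eqn:omega}, they are
\begin{align}
  \beta&=\frac{\sum_nn\bigl(e^{-(x-2\varphi-4\pi n)^2/8p}+e^{-(x+2\varphi-4\pi n)^2/8p}\bigr)}
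  {\sum_n\bigl(\omega_+e^{-(x-2\varphi-4\pi n)^2/8p}+\omega_-e^{-(x+2\varphi-4\pi n)^2/8p}\bigr)},
  \label{eqn:resSUbeta}\\[1ex]
  \gamma&=\frac{\omega_+\sum_n\bigl(e^{-(x-2\varphi-4\pi n)^2/8p}-e^{-(x+2\varphi-4\pi n)^2/8p}\bigr)}
  {\sum_n\bigl(\omega_+e^{-(x-2\varphi-4\pi n)^2/8p}+\omega_-e^{-(x+2\varphi-4\pi n)^2/8p}\bigr)},
  \label{eqn:resSUgamma}
\end{align}
and $\alpha=1-\beta-\gamma$.

This covers every $g_2\in\mathrm{SU}(2)$. In \cite{hbb} the same process is also described by the angle $2\pi-\varphi\in[\pi,2\pi]$, for which $\omega_+$ and $\omega_-$ are exchanged. Rewriting \eqref{eqn:resSUgamma} in these variables gives the second hitting formula of that paper. The formula for $\beta$ has to be rewritten as well, and does not keep its form as is stated there: replacing $\varphi$ by $2\pi-\varphi$ in the numerator of \eqref{eqn:resSUbeta} adds to it the sum in the numerator of \eqref{eqn:resSUgamma}.

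\paragraph{Absence of hitting.} By \eqref{eqn:moments}, for $y\in[0,2\pi]$ we have
\begin{equation*}
  H(y)=\Theta(x-y)-\Theta(x+y),\qquad\Theta(u)=\sum_nk_p(u+4\pi n).
\end{equation*}
The product in \eqref{eqn:jacobi} shows that $\Theta(u)$ is a strictly increasing function of $\cos(u/2)$. As $\cos\frac{x-y}2-\cos\frac{x+y}2=2\sin\frac x2\sin\frac y2$, we get $H(y)>0$ for $0<y<2\pi$. So $\gamma$ vanishes exactly when $\omega_+=0$ or $\varphi\in\{0,\pi\}$. This happens exactly when the first basis vector is an eigenvector of $U$ for the eigenvalue $e^{-\i\varphi}$, that is, when $U$ is diagonal and $\Im U_{11}\leq0$. Hence, for any $x$ and $p$,
\begin{equation}
  \gamma=0\quad\Longleftrightarrow\quad b=0\ \text{ and }\ \Re a\leq0.
  \label{eqn:nohit}
\end{equation}
These are the pure Dirichlet conditions $a=e^{\i\mu/\sqrt2}$ with $\lambda\leq\mu\leq3\lambda$ modulo $4\lambda$.

\section{Conclusion}

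For the three families considered here, the boundary condition enters only through the measure $\nu$. It is a point mass for Dirichlet conditions, a lattice for Neumann conditions, and the spectral measure of $g_1^{-1}g_2$ in the first basis vector, lifted to the line, for SU$(2)$. The passage problem is solved once for all of them by \eqref{eqn:key}. The singular time $t=p$ enters only through monotone convergence, and the hitting probability is obtained as a remainder.

Equations \eqref{eqn:supp} and \eqref{eqn:tails} determine $L$ and $H$ on the whole line. Hence \eqref{eqn:ratio} gives the three probabilities for every partition function of the form \eqref{eqn:form}, for instance for the sum of the Dirichlet partition functions over an arithmetic progression of values $\mu$. The argument is tied to $\kappa=4$ by the cancellation in \eqref{eqn:Y}. It does not address whether the SU$(2)$ variants are level lines of the compactified field, which is a working hypothesis in \cite{hbb}.

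\end{document}
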